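# Density Homogeneity and Conformal Flatness in Charged Cylindrical Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the Weyl tensor to the energy density of a collapsing cylinder with a regular axis and both gravitational polarizations. The fluid is charged and anisotropic, and dissipates through shear viscosity and heat flow. In the region that exchanges light signals with the axis, spacetime is shown to be conformally flat if and only if a generalized homogeneity condition holds and three scalars vanish on the axis. We then prove that perfect fluid cylinders of homogeneous density are determined by four functions on the axis and two constants, and exist for all analytic choices of these data. Hence none of the three axis conditions can be dropped. Finally, we show that no analytic function of the structure scalars characterizes density homogeneity.

**Keywords:** Gravitational collapse; Cylindrical symmetry; Electromagnetic field; Dissipation; Weyl tensor.

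## 1. Introduction

How inhomogeneity develops in a self-gravitating fluid is a basic question in the study of gravitational collapse. The homogeneous dust ball of Oppenheimer and Snyder [1] is conformally flat, and Penrose [2] proposed the Weyl tensor as a measure of the growth of structure. One would therefore like to know exactly when homogeneous density and a vanishing Weyl tensor imply each other.

For a perfect fluid sphere with a regular centre the two properties are equivalent. Di Prisco et al. [3] found how charge modifies this relation. Herrera [4] identified, for several kinds of matter, an *inhomogeneity factor*, that is, a quantity which vanishes precisely when the density is homogeneous. Stephani [5] classified the conformally flat perfect fluids without any symmetry, and all of them have homogeneous density. The difficulty thus lies in the converse.

Less is known for cylinders. Herrera et al. [6] studied static conformally flat sources. Di Prisco et al. [7] showed that a collapsing, shear-free, isotropic cylinder with a regular axis is a Robertson-Walker spacetime. Bičák et al. [8] constructed static fluid cylinders, including incompressible ones. Tod and Mena [9] used spatially homogeneous dust models as cylindrical interiors.

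Sharif and Fatima [10] considered a charged anisotropic cylinder with shear viscosity. For vanishing charge and dissipation, they concluded from a regular axis condition that homogeneity and conformal flatness are equivalent. However, $d\phi^2$ and $dz^2$ have the same coefficient in their line element. This excludes a regular axis, on which only the first coefficient vanishes. Nor is a regular axis enough by itself. The shearing Bianchi I dust of [9] has such an axis and a homogeneous density, but a non-zero Weyl tensor.

Herrera, Di Prisco and Ospino [11] wrote down the Bianchi identities for a diagonal metric with independent angular and axial coefficients, using eight structure scalars. They reported that they were unable to identify the inhomogeneity factor in the general case. Sharif and Bhatti [12] added charge to their equations. These identities give necessary conditions for conformal flatness.

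In this paper, we obtain conditions that are both necessary and sufficient (Theorem 1). They allow charge, anisotropy, viscosity, heat flow and the second polarization. We also determine all perfect fluid cylinders of homogeneous density near the axis (Theorem 2), which shows that the conditions are optimal and explains the difficulty met in [11]. Three standard tools are used: the $1+3$ splitting of the Bianchi identities [13], energy estimates with time and radius interchanged (see, e.g., [14]), and the analytic theory of Fuchsian equations [15, 16]. The forms of the last two that we need are proved below.

The paper is arranged as follows. Section **2** describes the source, and section **3** gives the field equations. Section **4** contains a continuation lemma. The criterion for conformal flatness is derived in section **5**, and homogeneous cylinders are constructed in section **6**. The last section summarizes the results.

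## 2. Interior Matter Distribution and Some Physical Quantities

In comoving coordinates, the general orthogonally transitive cylindrical metric is

$$ds^2=-A^2dt^2+B^2dr^2+C^2d\phi^2+Z^2(dz+\omega\,d\phi)^2. \tag{1}$$

The coefficients depend on $t$, which ranges over an open interval $I$, and on $0\le r<r_\Sigma$. The function $\omega$ carries the second polarization. The axis is *regular* if the metric is smooth and non-degenerate in the coordinates $t$, $x=r\cos\phi$, $y=r\sin\phi$, $z$. We assume this throughout. Then $A,B,Z,C/r$ and $\omega/r^2$ are smooth and even in $r$, and $C/r=B$ on the axis.

Components refer to the orthonormal frame

$$e_0=V=\frac{\partial_t}{A},\quad e_1=\chi=\frac{\partial_r}{B},\quad e_2=\frac{\partial_\phi-\omega\partial_z}{C},\quad e_3=\frac{\partial_z}{Z}, \tag{2}$$

with $i,j,\ldots=1,2,3$ and $M,N=2,3$. **Dot and prime denote the proper derivatives along $e_0$ and $e_1$.** On spatial tensors, the dot is the projected covariant derivative. The slices $t=\text{const}$ have metric $h$ and connection $D$. The acceleration is $a\chi$, where $a=A'/A$.

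The expansion tensor $K_{ij}=\sigma_{ij}+\frac13\Theta h_{ij}$ has the non-zero components

$$K_1=\frac{\dot B}{B},\quad K_2=\frac{\dot C}{C},\quad K_3=\frac{\dot Z}{Z},\quad K_\times\equiv K_{23}=\frac{Z\dot\omega}{2C}, \tag{3}$$

where $K_i$ denotes a diagonal entry. Those of the symmetric tensor $L_{ij}=D_i\chi_j$ are

$$L_2=\frac{C'}{C},\quad L_3=\frac{Z'}{Z},\quad L_\times\equiv L_{23}=\frac{Z\omega'}{2C}. \tag{4}$$

All these quantities are bounded near the axis except $L_2=O(1/r)$. Every function $f(t,r)$ satisfies

$$(\dot f)'=(f')^{\cdot}+K_1f'-a\dot f. \tag{5}$$

We take the fluid of [10] and add a radial heat flux $q$. With the radial electric field included, the energy-momentum tensor is

$$\begin{aligned}T_{\alpha\beta}={}&\mu V_\alpha V_\beta+P_\perp h_{\alpha\beta}+(P_r-P_\perp)\chi_\alpha\chi_\beta-2\eta\sigma_{\alpha\beta}+2qV_{(\alpha}\chi_{\beta)}\\&+\mu_e(V_\alpha V_\beta+h_{\alpha\beta}-2\chi_\alpha\chi_\beta).\end{aligned} \tag{6}$$

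Here $\mu_e=s^2/(2\pi C^2Z^2)$ in Gaussian units, and $s(r)$ is the enclosed charge per unit of $z$. No equation of state or transport law is imposed, and $\eta$ may depend on $t$ and $r$. We assume that $\mu$, $\eta$, $P_\perp$, $(P_r-P_\perp)\chi\otimes\chi$, $q\chi$ and the electric field are smooth. Thus on the axis $q=\mu_e=0$ and $P_r=P_\perp\equiv P$.

We define

$$\Pi=P_r-P_\perp-2\mu_e,\qquad m=\mu+\mu_e+2\eta\Theta-\Pi, \tag{7}$$

and the tensor

$$\Psi_{MN}=\left(\tfrac13m'-8\pi\eta q\right)\delta_{MN}-\Pi L_{MN}-(2\eta'+q)K_{MN}, \tag{8}$$

whose other components are zero. For a neutral perfect fluid $\Psi_{MN}=\frac13\mu'\delta_{MN}$. The condition $\Psi=0$ therefore generalizes density homogeneity.

The Weyl tensor $W$ is described by symmetric trace-free tensors $E$ and $H$:

$$W_{i0j0}=E_{ij},\qquad W_{ijk0}=\epsilon_{ijl}H_{lk},\qquad W_{ijkl}=-\epsilon_{ijn}\epsilon_{klp}E_{np}.$$

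On the axis, rotational invariance forces any invariant symmetric trace-free tensor $X$ to equal $X_{33}\,\mathrm{diag}(-\frac12,-\frac12,1)$. We introduce the following functions **on the axis**:

$$\mathcal E=E_{33},\qquad \mathcal H=H_{33},\qquad \varsigma=K_3-K_2, \tag{9}$$

$$\mathcal J=(\mu+P)\varsigma-2(\eta\varsigma)^{\cdot}-\tfrac23\eta\varsigma(\Theta+\varsigma)-q'. \tag{10}$$

Regularity does not force any of them to vanish. This is the essential difference from the centre of a sphere.

Finally, let $\mathcal D$ be the set of events from which both radial light rays directed towards the axis, one to the future and one to the past, reach it at times in $I$. The two rays and the axis bound a triangle in the $(t,r)$ plane, which lies in $\mathcal D$. The set $\mathcal D$ is open and contains the axis.

## 3. The Field Equations

We use the convention $[\nabla_\alpha,\nabla_\beta]X_\gamma=R_{\alpha\beta\gamma\delta}X^\delta$. With $S_{\alpha\beta}=R_{\alpha\beta}-\frac16Rg_{\alpha\beta}$, we have

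$$R_{\alpha\beta\gamma\delta}=W_{\alpha\beta\gamma\delta}+\tfrac12\left(g_{\alpha\gamma}S_{\beta\delta}+g_{\beta\delta}S_{\alpha\gamma}-g_{\alpha\delta}S_{\beta\gamma}-g_{\beta\gamma}S_{\alpha\delta}\right). \tag{11}$$

The Einstein equations read $S_{\alpha\beta}=8\pi(T_{\alpha\beta}-\frac13Tg_{\alpha\beta})$. In particular,

$$S_{0i}=-8\pi q\chi_i,\qquad S_{ij}=8\pi\left(\tfrac13m\,h_{ij}+\Pi\chi_i\chi_j-2\eta K_{ij}\right). \tag{12}$$

We now compute the Cotton tensor $Y_{\alpha\beta\gamma}=\nabla_\alpha S_{\beta\gamma}-\nabla_\beta S_{\alpha\gamma}$, which is trace-free and has zero cyclic sum. Splitting the derivatives gives

$$\begin{aligned}\nabla_iS_{jk}&=D_iS_{jk}-K_{ij}S_{0k}-K_{ik}S_{0j},\\ \nabla_iS_{0k}&=D_iS_{0k}-K_{il}S_{lk}-K_{ik}S_{00}.\end{aligned} \tag{13}$$

The Codazzi equation and Eq.(11) yield

$$D_iK_{jk}-D_jK_{ik}=R_{ijk0}=\epsilon_{ijl}H_{lk}+4\pi q(\chi_ih_{jk}-\chi_jh_{ik}). \tag{14}$$

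Also,

$$D_i(\Pi\chi_j\chi_k)-D_j(\Pi\chi_i\chi_k)=-\Pi(\chi_iL_{jk}-\chi_jL_{ik}).$$

Combining these relations, we obtain

$$Y_{ijk}=8\pi(\chi_i\Psi_{jk}-\chi_j\Psi_{ik})-16\pi\eta\,\epsilon_{ijl}H_{lk}. \tag{15}$$

The one-form $q\chi_i$ is closed on each slice, and the matrices $S_{ij}$ and $K_{ij}$ commute. Hence Eq.(13) gives

$$Y_{ij0}=0. \tag{16}$$

It follows that $J_{jk}\equiv Y_{0jk}$ is symmetric and trace-free. Explicitly,

$$J_{jk}=\dot S_{jk}+K_{jl}S_{lk}+K_{jk}S_{00}+8\pi D_j(q\chi_k)+16\pi aq\chi_j\chi_k. \tag{17}$$

On the axis we have $K_1=K_2=(\Theta-\varsigma)/3$, $K_3=(\Theta+2\varsigma)/3$ and $D_j(q\chi_k)=\mathrm{diag}(q',q',0)$. Moreover,

$$S_{00}+S_{33}=8\pi\left(\mu+P-\tfrac43\eta\varsigma\right),\qquad S_{00}+S_{22}=8\pi\left(\mu+P+\tfrac23\eta\varsigma\right).$$

Inserting these values in Eq.(17), we find

$$J_{33}-J_{22}=8\pi\mathcal J\qquad(r=0). \tag{18}$$

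Thus $J$ vanishes on the axis exactly when $\mathcal J=0$.

We need two further identities, in which $\sum$ is the cyclic sum over $\lambda,\alpha,\beta$:

$$\sum\nabla_\lambda W_{\alpha\beta\gamma\delta}=\tfrac12\sum\left(g_{\lambda\gamma}Y_{\alpha\beta\delta}-g_{\lambda\delta}Y_{\alpha\beta\gamma}\right), \tag{19}$$

$$\sum\nabla_\lambda Y_{\alpha\beta\gamma}=\sum W_{\lambda\alpha\gamma}{}^{\delta}S_{\beta\delta}. \tag{20}$$

The first is the Bianchi identity, and its trace is $Y_{\alpha\beta\gamma}=-2\nabla^\delta W_{\alpha\beta\gamma\delta}$. The second is the Ricci identity for $S$. The terms quadratic in $S$ cancel in the cyclic sum.

## 4. Continuation from the Axis

Consider a triangle of $\mathcal D$ with apex $(t_*,r_*)$. Its null sides $t_\pm(r)$ satisfy $dt_\pm/dr=\mp B/A$. Let $U(t,r)$ be a vector-valued function on the triangle, smooth for $r>0$, such that

$$|U'-\Xi\dot U|\le \frac{c}{r}|U|. \tag{21}$$

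Here $c$ is a constant and $\Xi$ is a constant symmetric matrix of norm at most one. Put

$$F(r)=\int_{t_-(r)}^{t_+(r)}|U|^2dt.$$

We use $\partial_rU=(B/A)\,\Xi\,\partial_tU+O(|U|/r)$ and integrate by parts in $t$. This gives

$$\frac{dF}{dr}\le\left[\frac BA\left(U\cdot\Xi U-|U|^2\right)\right]_{t_+}-\left[\frac BA\left(U\cdot\Xi U+|U|^2\right)\right]_{t_-}+\frac{c_1}{r}F\le\frac{c_1}{r}F$$

for some constant $c_1$. Hence $r^{-c_1}F$ does not increase with $r$. If it tends to zero at the axis, then $F=0$. We have proved the following.

**Lemma.** *If $U$ satisfies (21) on a triangle and $U=O(r^n)$ there for every $n$, then $U=0$ on that triangle.*

## 5. The Weyl Tensor

In this section, we find when $W$ vanishes on $\mathcal D$. If it does, then $Y=0$ by Eq.(19). Equations (15) and (18) then give $\Psi=0$ and $\mathcal E=\mathcal H=\mathcal J=0$.

For the converse, assume that $\Psi=0$ on $\mathcal D$ and $\mathcal E=\mathcal H=\mathcal J=0$ on the axis. The idea is that $E$, $H$ and $J$ then obey a closed homogeneous linear system.

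By Eqs.(15) and (16) and the vanishing trace of $Y$, every component of $Y$ is now linear in $H$ and $J$. We write $\simeq$ for equality up to terms linear in $E,H,J$ whose coefficient tensors are smooth, including on the axis. These coefficients are built from $h$, $\epsilon$, $K$, the acceleration, $S$, $\eta$ and $\nabla\eta$.

Take $(\lambda,\alpha,\beta)=(0,i,j)$ in Eq.(19). The choices $(\gamma,\delta)=(k,0)$ and $(k,l)$ give, respectively,

$$D_iE_{jk}-D_jE_{ik}\simeq-\epsilon_{ijl}\dot H_{lk}, \tag{22}$$

$$D_iH_{jk}-D_jH_{ik}\simeq\epsilon_{ijl}\dot E_{lk}. \tag{23}$$

The same cyclic indices in Eq.(20), with $\gamma=k$, give

$$D_iJ_{jk}-D_jJ_{ik}\simeq\dot Y_{ijk}\simeq-16\pi\eta\,\epsilon_{ijl}\dot H_{lk}.$$

Equation (22) removes the time derivative. The symmetric trace-free tensor $\hat J=J-16\pi\eta E$ satisfies

$$D_i\hat J_{jk}-D_j\hat J_{ik}\simeq0. \tag{24}$$

We first show that $E,H,\hat J$ vanish to infinite order on the axis. They vanish there by assumption. Suppose that, for all $t$, their Cartesian components are $O(r^n)$ with $n\ge1$. The same then holds for their time derivatives.

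Fix $t$ and rescale $x,y,z$ so that $h$ is Euclidean on the axis. Let $X$ be the Taylor part of degree $n$ of any of the three tensors. It is symmetric, trace-free, independent of $z$ and invariant under rotations. The terms of degree $n-1$ in Eqs.(22)-(24) give

$$\partial_iX_{jk}=\partial_jX_{ik}.$$

In particular $\partial_iX_{zk}=\partial_zX_{ik}=0$, so $X_{zk}=0$ because $n\ge1$. The remaining block is trace-free, and its equations are the Cauchy-Riemann equations for $X_{xx}-\mathrm iX_{xy}$. Therefore

$$X_{xx}-\mathrm iX_{xy}=c\,\zeta^n,\qquad \zeta=x+\mathrm iy.$$

Rotational invariance of $X$ means invariance of $c\,\zeta^nd\zeta^2$, which forces $c=0$. The three tensors are thus $O(r^{n+1})$. By induction they are $O(r^n)$ for every $n$, locally uniformly in $t$.

Next we return to the frame (2). Let $U$ consist of the components $E_{Mk},H_{Mk},\hat J_{Mk}$. These determine the three tensors, since each is symmetric and trace-free. They depend only on $t$ and $r$, and the connection coefficients of the frame are $O(1/r)$. With $\epsilon_{MN}=\epsilon_{1MN}$, the components $(i,j)=(1,M)$ of Eqs.(22)-(24) become

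$$\begin{aligned}(E_{Mk})'&=-\epsilon_{MN}(H_{Nk})^{\cdot}+O(|U|/r),\\ (H_{Mk})'&=\epsilon_{MN}(E_{Nk})^{\cdot}+O(|U|/r),\\ (\hat J_{Mk})'&=O(|U|/r).\end{aligned} \tag{25}$$

Since $\epsilon_{MN}$ is antisymmetric, this is of the form (21) with a symmetric $\Xi$ of norm one. The Lemma gives $U=0$ on every triangle. This establishes our main result.

**Theorem 1.** *Let the metric (1) have a regular axis and the source (6). Spacetime is conformally flat on $\mathcal D$ if and only if*

$$\Psi_{MN}=0\ \text{ on }\mathcal D\qquad\text{and}\qquad\mathcal E=\mathcal H=\mathcal J=0\ \text{ on the axis}.$$

The restriction to $\mathcal D$ cannot be dropped. An incoming Einstein-Rosen pulse that reaches the axis only after the interval $I$ satisfies all the conditions with no matter, yet it is curved outside $\mathcal D$.

The proof also applies if the axis is replaced by a comoving cylinder on which $E,H,J$ vanish. The estimate then starts from $F=0$ and has no singular term. In this form the result covers the line element of [10].

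For a neutral perfect fluid, Eq.(17) and energy conservation give $J=8\pi(\mu+P)\sigma$, and $\mathcal J=(\mu+P)\varsigma$. Suppose that $\mu+P\ne0$ on the axis and $W=0$. Then $\mu'=0$, and the Euler equation makes $A(\mu+P)$ independent of $r$. Hence $\mu+P\ne0$ throughout $\mathcal D$, and $\sigma=0$.

The shear propagation equation [13] now says that $D_iD_jA$ is pure trace. So $A''=L_3A'$, and $A'=0$ because it vanishes on the axis. A geodesic, shear-free, irrotational perfect fluid is Robertson-Walker [13], in agreement with [7]. We arrive at the correct cylindrical form of the equivalence stated in [10].

**Corollary 1.** *For a neutral perfect fluid with $\mu+P\ne0$ on the axis, the following are equivalent on $\mathcal D$:*

1. *Spacetime is conformally flat.*
2. *The density is homogeneous, and the shear and Weyl tensor vanish on the axis.*
3. *Spacetime is locally Robertson-Walker.*

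Now we restore charge, anisotropy and viscosity, taking $q=0$ and $\eta=\eta(t)$. The condition $\Psi=0$ becomes $m'\delta_{MN}=3\Pi L_{MN}$. Wherever $L_2\ne L_3$, this splits into $\Pi=0$ and $m'=0$.

**Corollary 2.** *Let $q=0$ and $\eta'=0$. Suppose that $(C/Z)'\ne0$ on a dense subset of $\mathcal D$, as is always true near the axis. Then $\mathcal D$ is conformally flat if and only if $\mathcal E=\mathcal H=\mathcal J=0$ and*

$$P_r-P_\perp=\frac{s^2}{\pi C^2Z^2},\qquad\left(\mu+\frac{s^2}{2\pi C^2Z^2}+2\eta\Theta\right)'=0. \tag{26}$$

*In particular, conformal flatness and $P_r=P_\perp$ force the charge to vanish.*

Ivanov [17] noted a related obstruction from charge for evolving shear-free spheres.

The viscous term in Eq.(26) is essential. Let $\psi(r)$ be any smooth odd function and consider

$$ds^2=(1-t)^2\left[-dt^2+(1+t\psi_r)^2dr^2+R^2d\phi^2+dz^2\right], \tag{27}$$

where $\psi_r=d\psi/dr$ and $R=\int_0^r\cosh\psi\,dr+t\sinh\psi$. The bracket is the Minkowski metric, with radius $R$ and time $\int_0^r\sinh\psi\,dr+t\cosh\psi$. Put

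$$f=\frac1{1-t},\qquad\kappa=\frac{\psi_r}{1+t\psi_r}+\frac{\sinh\psi}{R}.$$

For a metric $f^{-2}\bar g$ with $\bar g$ flat, the Einstein tensor is

$$G=2f^{-1}\bar\nabla\bar\nabla f+\left(3f^{-2}|\bar\nabla f|^2-2f^{-1}\bar\Box f\right)\bar g.$$

This gives a neutral source with $q=0$, $P_r=P_\perp=P$ and

$$8\pi\eta=f^2,\quad8\pi\mu=3f^4-2f^3\kappa,\quad8\pi P=f^4+\tfrac43f^3\kappa,\quad\Theta=f\kappa-3f^2. \tag{28}$$

For small $t$ and $\kappa$, this is a conformally flat collapsing fluid with $\eta>0$ and $0<P<\mu$. Its density is inhomogeneous wherever $\kappa'\ne0$, whereas $\mu+2\eta\Theta=-3f^4/8\pi$ is homogeneous.

## 6. Dynamical Equations for Homogeneous Cylinders

Here we find all neutral perfect fluid cylinders with $\mu=\mu(t)$ and $\mu+P\ne0$, near the axis. We take $t$ to be proper time on the axis, with $0\in I$. The two conservation equations give

$$A(\mu+P)=w(t),\qquad\frac{d\mu}{dt}=-\Theta w. \tag{29}$$

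Since $w\ne0$, the expansion also depends only on $t$.

Let $b(t)$ and $\ell(t)$ be the axial values of $Z$ and $L_\times$. Rescaling $z$ gives $b(0)=1$. Substituting $\phi\to\phi+cz$ preserves the form (1) and adds $c/b$ to $\ell$, so we may also set $\ell(0)=0$. By Eq.(29) and the Appendix, the following equations hold on the axis, where $\Theta=3K_3-2\varsigma$:

$$\begin{aligned}\dot K_3&=-K_3^2-\mathcal E-\tfrac{4\pi}3(3w-2\mu),&\dot\mu&=-\Theta w,\\ \dot\ell&=\mathcal H-K_3\ell,&\dot b&=K_3b.\end{aligned} \tag{30}$$

We call the functions $\mathcal E,\mathcal H,\varsigma,w$ and the constants $\mu(0),\Theta(0)$ the *axis data*. They determine the solution of Eq.(30).

Let $\rho$ be the proper distance from the axis along the slices, and put $\beta=-\dot\rho/\rho$. In the coordinates $(t,\rho)$,

$$ds^2=-A^2dt^2+(d\rho+A\rho\beta\,dt)^2+C^2d\phi^2+Z^2(dz+\omega\,d\phi)^2, \tag{31}$$

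with $e_0=A^{-1}\partial_t-\rho\beta\,\partial_\rho$ and $e_1=\partial_\rho$. We write $L_2=1/\rho+\lambda$ and use the abbreviations

$$K_1=\Theta-K_2-K_3,\quad P=\frac wA-\mu,\quad Q=a+\lambda+L_3,\quad \Omega=2(L_\times^2-K_\times^2).$$

Applying Eq.(5) to $\rho,\ln C,\ln Z,\omega$ gives the second to fifth equations below. The last four are the Einstein equations for $R_{00},R_{22},R_{33},R_{23}$, taken from the Appendix.

$$\begin{aligned}
A'&=aA,\\
\beta'+(\beta+K_1)/\rho&=-a\beta,\\
K_2'-(\beta+K_1)/\rho&=\dot\lambda+K_1\lambda-aK_2,\\
K_3'&=\dot L_3+K_1L_3-aK_3,\\
K_\times'+K_\times/\rho&=\dot L_\times+(K_1+K_2-K_3)L_\times-(a+\lambda-L_3)K_\times,\\
a'+a/\rho&=\dot\Theta+K_{ij}K_{ij}-aQ+4\pi(\mu+3P),\\
\lambda'+(2\lambda+a+L_3)/\rho&=\dot K_2+\Theta K_2-\lambda Q-\Omega-4\pi(\mu-P),\\
L_3'+L_3/\rho&=\dot K_3+\Theta K_3-L_3Q+\Omega-4\pi(\mu-P),\\
L_\times'&=\dot K_\times+(K_1+2K_3)K_\times-(a+2L_3)L_\times.
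\end{aligned} \tag{32}$$

The unknown is now $U=(A,\beta,K_2,K_3,K_\times,a,\lambda,L_3,L_\times)$. Its value $U_0(t)$ on the axis is fixed by the data:

$$A=1,\quad-\beta=K_2=K_3-\varsigma,\quad K_3=\dot b/b,\quad K_\times=a=\lambda=L_3=0,\quad L_\times=\ell. \tag{33}$$

Every numerator over $\rho$ in Eq.(32) vanishes at $U_0$. The system therefore takes the form

$$U'+\frac1\rho\Gamma(U-U_0)=\Xi\dot U+G(t,U), \tag{34}$$

where $G$ is polynomial in $U$ and $1/A$. The matrix $\Xi$ interchanges $K_2$ with $\lambda$, $K_3$ with $L_3$, and $K_\times$ with $L_\times$, and is zero on the other entries. It is symmetric and has norm one.

The constant matrix $\Gamma$ is block triangular. Its diagonal blocks are $0$ for $A,K_3,L_\times$; $1$ for $K_\times,a,L_3$; $2$ for $\lambda$; and $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ for $(\beta,K_2)$. Its eigenvalues are thus $0,1,2$. For every integer $n\ge1$, the matrix $n+\Gamma$ is invertible, and the entries of its inverse are bounded by $c_2/n$ with $c_2$ independent of $n$.

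**Uniqueness.** Take two smooth solutions with the same axis data. Their difference $\delta U$, at equal $(t,\rho)$, vanishes on the axis and satisfies

$$\delta U'+\frac1\rho\Gamma\,\delta U=\Xi\,(\delta U)^{\cdot}+O(|\delta U|),$$

where the dot belongs to the first solution. If $\delta U=O(\rho^n)$ with $n\ge1$, its coefficient of $\rho^n$ is annihilated by $n+\Gamma$ and so is zero. Thus $\delta U$ vanishes to infinite order. The Lemma, applied in the comoving coordinates of the first solution, gives $\delta U=0$ near the axis. The remaining metric functions follow from

$$C=\rho\exp\int_0^\rho\lambda\,d\rho,\qquad Z=b\exp\int_0^\rho L_3\,d\rho,\qquad\omega=\int_0^\rho\frac{2CL_\times}{Z}\,d\rho. \tag{35}$$

**Existence.** Let the axis data be analytic. We solve Eq.(30) near $t=0$ and set $X=U-U_0$. In Eq.(34), the coefficient of $\partial_\rho U$ is $1+\rho\beta\Xi$, whose inverse is $1+O(\rho)$. Hence

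$$\partial_\rho X+\frac1\rho\Gamma X=\mathcal F(t,\rho,X,\partial_tX), \tag{36}$$

with $\mathcal F$ analytic near the origin. Insert $X=\sum_{n\ge1}X_n(t)\rho^n$. Then $(n+\Gamma)X_n$ equals the coefficient of $\rho^{n-1}$ in $\mathcal F$, which involves only $X_1,\ldots,X_{n-1}$. So there is exactly one formal solution.

Let $\hat{\mathcal F}$ be a convergent series majorizing all nine components of $\mathcal F$. By induction on $n$, the formal solution is majorized by the solution of

$$\partial_\rho\hat X_\nu=9c_2\,\hat{\mathcal F}(t,\rho,\hat X,\partial_t\hat X),\qquad\hat X(t,0)=0,\qquad\nu=1,\ldots,9.$$

The latter converges by the Cauchy-Kovalevskaya theorem, and hence so does $X$. If the data depend analytically on parameters, the same argument shows that $X$ does too.

The system (32) is unchanged when $\rho,K_\times,a,\lambda,L_3$ all change sign. By uniqueness, these four unknowns are odd in $\rho$ and the other five are even. With $C,Z,\omega$ defined by Eq.(35), the metric (31) is therefore analytic in Cartesian coordinates across the axis.

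We must check that $U$ gives the true expansion rates of this metric. The first two equations of (32) show that $a$ and $K_1$ have their geometric meaning, so Eq.(5) holds. The next three then show, in turn, that each of

$$\frac{\dot C}C-K_2,\qquad\frac{\dot Z}Z-K_3,\qquad\dot\omega-\frac{2CK_\times}Z$$

satisfies $f'=-af$. Each vanishes on the axis, and hence everywhere. The last four equations of (32) are thus the stated Einstein equations.

The components $R_{0M}$ and $R_{1M}$ vanish identically. The only possible non-zero components of $R_{\alpha\beta}-8\pi(T_{\alpha\beta}-\frac12Tg_{\alpha\beta})$ are therefore its $11$ and $01$ components, which we call $u$ and $v$. By Eq.(29), $T_{\alpha\beta}$ is conserved. The contracted Bianchi identity then gives

$$\begin{aligned}u'+2(a+L_2+L_3)u&=2\dot v+2(K_1+\Theta)v,\\ v'+(2a+L_2+L_3)v&=\tfrac12\dot u+K_1u.\end{aligned} \tag{37}$$

Both $u$ and $v$ are analytic. If $\rho^n$ were the lowest power present in the pair, the terms of order $\rho^{n-1}$ would give $(n+2)u_n=(n+1)v_n=0$. Hence $u=v=0$.

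Following the flow lines of $V$ brings the metric back to the form (1). Equation (30) and the Appendix show that it has the prescribed axis data. We have obtained the following.

**Theorem 2.** *A smooth neutral perfect fluid cylinder with a regular axis, homogeneous density and $\mu+P\ne0$ is determined near the axis, up to isometry, by its axis data. Conversely, for any real-analytic functions $\mathcal E,\mathcal H,\varsigma,w$ of $t$ with $w\ne0$, and any constants $\mu(0),\Theta(0)$, an analytic cylinder of this kind with these data exists near $t=r=0$.*

Choosing just one of $\mathcal E,\mathcal H,\varsigma$ to be non-zero shows that **none of the three axis conditions in Theorem 1 can be omitted**, even for a perfect fluid. One may take $\mu(0)<w(0)<2\mu(0)$ and $\Theta(0)<0$, so that the fluid collapses with $0<P<\mu$.

We now turn to the inhomogeneity factor. For a perfect fluid with $\omega=0$, the eight structure scalars of [11] are linear combinations of $\mu,P,E_{11},E_{22},H_{23}$. Consider the data

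$$\mathcal H=\varsigma=0,\quad\Theta(0)=0,\quad w=\text{const},\quad\mathcal E=\mathcal E_0+\mathcal E_1t+\tfrac12\mathcal E_2t^2.$$

Here $\ell=0$, and Eq.(32) is unchanged by reversing the signs of $K_\times$ and $L_\times$. Uniqueness therefore gives $\omega=0$. By parity,

$$H_{23}=\alpha(t)\rho+O(\rho^3),\qquad E_{11}-E_{22}=\gamma(t)\rho^2+O(\rho^4).$$

Since $\Psi=0$, Eqs.(22) and (23) apply. We take the $123$ component of Eq.(23) on the axis, and the $122$ and $133$ components of Eq.(22) at order $\rho$. They give

$$2\alpha=\dot{\mathcal E}+c_3K_3\mathcal E,\qquad4\gamma=\dot\alpha+p(K_3,\mu,w,\mathcal E,\alpha), \tag{38}$$

where $K_3$ is evaluated on the axis, $c_3$ is a number and $p$ is a polynomial. To see the form of $p$, note that the undifferentiated terms in Eq.(22) are of the types $aE$ and $KH$. Also, by Eqs.(30) and (32), the axial values of $a'$ and $L_3'$ are polynomials in $K_3,\mu,w,\mathcal E$.

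At $t=0$, consider the map

$$(\mu(0),w,\mathcal E_0,\mathcal E_1,\mathcal E_2)\longmapsto\left(\mu,\ P,\ E_{33},\ \frac{H_{23}}{\rho},\ \frac{E_{11}-E_{22}}{\rho^2}\right).$$

It is analytic in the five parameters and in $\rho$. At $\rho=0$, its Jacobian matrix is triangular with diagonal $(1,1,1,\frac12,\frac18)$. The Jacobian is therefore non-singular for small $\rho>0$, so homogeneous cylinders realize an open set of values of $(\mu,P,E_{11},E_{22},H_{23})$.

**Corollary 3.** *A real-analytic function of $(\mu,P,E_{11},E_{22},H_{23})\in\mathbb R^5$ that vanishes on all homogeneous perfect fluid cylinders with a regular axis and $\omega=0$ is identically zero. Consequently, no analytic function of the structure scalars is an inhomogeneity factor.*

Indeed, such a function would also vanish on inhomogeneous perfect fluid cylinders, such as the compressible ones of [8]. The corollary concerns general comoving coordinates, whereas [11] imposes $A=B$. It does not exclude factors containing derivatives or integrals.

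## 7. Summary and Conclusion

We have determined when a charged, anisotropic, dissipative cylinder is conformally flat. In the region that exchanges light signals with the axis, this happens exactly when $\Psi_{MN}=0$ and the three scalars $\mathcal E,\mathcal H,\mathcal J$ vanish on the axis. Without heat flow and with homogeneous viscosity, the anisotropy must cancel the electric stress wherever $(C/Z)'\ne0$. The quantity that must be homogeneous is then $\mu+\mu_e+2\eta\Theta$.

For a perfect fluid, homogeneity and conformal flatness are equivalent once the shear and Weyl tensor vanish on the axis. Homogeneity alone leaves these axial quantities free as functions of time. Together with the axial value of $\mu+P$ and two constants, they determine the cylinder near the axis. This freedom is absent at the centre of a sphere, and it prevents any analytic function of the structure scalars from detecting homogeneity.

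The existence result is local, requires analytic data and imposes no equation of state. It remains to find which of these interiors can be matched to a radiating exterior, and to extend the criterion to rotating fluids.

## Appendix

For the metric (1), the Ricci components used in Eq.(32) are

$$\begin{aligned}
R_{00}&=-\dot\Theta-K_{ij}K_{ij}+a'+a(a+L_2+L_3),\\
R_{22}&=\dot K_2+\Theta K_2-L_2'-(a+L_2+L_3)L_2-2(L_\times^2-K_\times^2),\\
R_{33}&=\dot K_3+\Theta K_3-L_3'-(a+L_2+L_3)L_3+2(L_\times^2-K_\times^2),\\
R_{23}&=\dot K_\times+(K_1+2K_3)K_\times-L_\times'-(a+2L_3)L_\times,
\end{aligned} \tag{39}$$

where $K_{ij}K_{ij}=K_1^2+K_2^2+K_3^2+2K_\times^2$. For a perfect fluid, $R_{00}=4\pi(\mu+3P)$, $R_{22}=R_{33}=4\pi(\mu-P)$ and $R_{23}=0$.

The flow lines on the axis are geodesics, and $\partial_z=be_3$ is a Jacobi field along them. Hence $R_{3030}=-\ddot b/b$ there, and Eq.(11) gives

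$$\mathcal E=-\frac{\ddot b}{b}-\frac{4\pi}3(\mu+3P). \tag{40}$$

From Eq.(14),

$$H_{33}=D_1K_{23}-D_2K_{13}=K_\times'+L_2K_\times+(2K_3-K_1-K_2)L_\times.$$

By the fifth equation of (32), this equals $\dot L_\times+K_3L_\times+(L_3-a)K_\times$. On the axis it reduces to

$$\mathcal H=\dot\ell+K_3\ell. \tag{41}$$
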